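\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{question*}{Question}
\newtheorem*{maintheorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\eps}{\epsilon}
\newcommand{\hsum}{\mathop{\widehat{\sum}}}

\begin{document}

\title{A Quasi-Polynomial Time Approximation Scheme for Kullback--Leibler Nonnegative Matrix Factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a matrix of counts whose entries sum to $N$. We study the problem of finding the matrix of nonnegative rank at most $r$ that is closest to $M$ in Kullback--Leibler divergence. This is the original objective of Lee and Seung, and it is equivalent to fitting Hofmann's topic model by maximum likelihood. To our knowledge, no worst-case approximation guarantee short of exhaustive search was known for any $r\geq 2$. We give a deterministic $(1+\eps)$-approximation algorithm that runs in time $\exp(O((\log N)^r))$ for any fixed $r$ and $\eps$.

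The algorithm builds on the idea behind Moitra's algorithm for exact factorization: a few rows of one factor determine the other factor, so only a few variables need to be searched over. For an exact factorization, $r$ rows are enough. We show that $O((\log N)^{r-1})$ rows determine a nearly optimal approximate one.

We also show that the running time is almost the best possible. Under the Exponential Time Hypothesis, for every $r\geq 7$, even a constant factor approximation requires time $\exp((\log N)^{r-5-o(1)})$. So with seven topics a perfect fit can be recognized in polynomial time, but the best fit cannot be approximated in polynomial time. If the counts are written in binary, it is NP-hard to approximate within $2^{(\log N)^{1-\alpha}}$ for every $\alpha>0$.
\end{abstract}

\setcounter{page}{0} \thispagestyle{empty}
\newpage

\section{Introduction}

\subsection{Background}

Let $M$ be an $m\times n$ matrix of nonnegative integers, and let $N$ be the sum of its entries. The standard example records how often word $i$ occurs in document $j$, in which case $N$ is the length of the corpus. The Kullback--Leibler divergence from $M$ to a nonnegative matrix $X$ is
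$$D(M\|X)=\sum_{i,j}\Big(M_{ij}\ln\frac{M_{ij}}{X_{ij}}-M_{ij}+X_{ij}\Big).$$
We write $\OPT_r(M)$ for the minimum of $D(M\|AW)$ over nonnegative $A\in\R^{m\times r}$ and $W\in\R^{r\times n}$. This optimization problem has several names:

\begin{itemize}
\item It is nonnegative matrix factorization, in the form used by Lee and Seung \cite{LS}.
\item It is maximum likelihood estimation for Hofmann's probabilistic latent semantic analysis with $r$ topics \cite{Hof,GG}. The value $\OPT_r(M)$ is the log-likelihood that is lost by using $r$ topics in place of the empirical distribution.
\item It is maximum likelihood estimation for independent Poisson counts whose means form a matrix of nonnegative rank at most $r$.
\end{itemize}

For $r=1$ the optimum has a closed form, even for tensors \cite{HS}. For larger $r$ one uses local methods such as EM, multiplicative updates or Newton iterations (see \cite{HG,LCU}). These do not come with a bound on the distance from the global optimum. There are also provable algorithms for learning topic models, such as \cite{AGM}, but they assume that the data was generated by a model with additional structure.

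More is known when the error is measured by a norm. For nonnegative factorization in the Frobenius norm, Arora, Ge, Kannan and Moitra \cite{AGKM} gave an algorithm whose error is bounded in terms of $\|M\|_F$, and Vandaele \cite{Van} recently proved that finding the optimum is strongly NP-hard for $r=2$. Without the nonnegativity constraint, there are polynomial time approximation schemes at every fixed rank for weighted least squares with weights of fixed rank \cite{RSW}, and for various entrywise $\ell_p$ norms \cite{BBB,ABH}.

\subsection{Counting Variables}

We address the following problem:

\begin{question*}
When the number of topics is fixed, how well can $\OPT_r(M)$ be approximated, and in how much time?
\end{question*}

Any multiplicative approximation decides whether $\OPT_r(M)=0$, that is, whether $M$ has nonnegative rank at most $r$. This is NP-hard when $r$ is part of the input \cite{Vav}. But for fixed $r$ it can be decided in polynomial time \cite{AGKM}, and Moitra \cite{Moi} showed that time $(nm)^{O(r^2)}$ is enough. So the exact problem presents no obstacle at fixed rank. A related maximum likelihood problem is NP-hard to solve exactly with two topics \cite{AGM}, but we know of no earlier inapproximability result for $\OPT_r$ at any fixed $r$.

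Moitra's algorithm rests on a normal form. An exact factorization $M=AW$ can be chosen so that each column of $W$ is computed from the corresponding column of $M$, by a rule that depends on only $r$ rows of $A$. The same holds with the two factors exchanged. Thus $(m+n)r$ unknowns are replaced by $2r^2$, and the running time is exponential only in the latter number.

We would like to do the same when $M$ has no exact factorization. For norms, variables can be eliminated by guessing a sketch or a coreset of one factor \cite{RSW,BBB,BMP}. The divergence raises two new difficulties. First, near a good fit it behaves like $\sum (M_{ij}-X_{ij})^2/X_{ij}$. Each column therefore weighs the rows differently, and the weights depend on the solution we are looking for. Second, the penalty for underestimating an entry is unbounded. A rule that reads only a few entries of a column will miss its rare words, and may give them almost no probability.

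\subsection{Our Results}

Our first result is an approximation scheme. It makes no assumption on $M$.

\begin{maintheorem*}
There is a deterministic algorithm that, given $M$, $r$ and $0<\eps<1$, runs in time $\exp(2^{poly(r/\eps)}(\log N)^r)$. It either reports correctly that $\OPT_r(M)=0$, or returns nonnegative rational matrices $A$ and $W$ of inner dimension $r$ with $D(M\|AW)\leq(1+\eps)\OPT_r(M)$.
\end{maintheorem*}

\noindent In the first case, the factors can be computed to any precision by \cite{Moi}.

To handle the first difficulty, we sort the rows of an optimal $A$ into $O((\log N)^{r-1})$ \emph{types}, according to the orders of magnitude of their entries. Within a type, all columns weigh the rows in nearly the same proportions, and a constant number of rows can stand in for the rest. This step is an instance of sensitivity sampling \cite{LSc}; polylogarithmic sensitivity bounds for integer data also appear in \cite{VX}. We analyze it at a mixture of the estimate and the optimum, a device from the study of maximum likelihood estimators \cite{vdG}.

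To handle the second difficulty, we give each column a budget, which it spends on making all of its topic weights as large as possible. The right budget depends on rows of $A$ that we never see. Our main new step is a linear program that finds good enough budgets anyway. Finally, a robust version of Moitra's $2r^2$-variable system shows that a nonzero optimum cannot be too small, which lets us work on a grid.

It is natural to suspect that the powers of $\log N$ are an artifact of the analysis:

\begin{question*}
Is there a polynomial time approximation algorithm for every fixed $r$?
\end{question*}

Our second result says that there is not, assuming the Exponential Time Hypothesis (ETH). We say that an algorithm approximates $\OPT_r$ within a factor $g$ if it outputs a number between $\OPT_r(M)$ and $g\cdot\OPT_r(M)$.

\begin{maintheorem*}
Fix $r\geq 7$ and $0<\alpha<1$. Under ETH, no algorithm with running time $\exp(O((\log N)^{r-5-\alpha}))$ approximates $\OPT_r$ within any constant factor. If the entries of $M$ are written in binary, it is NP-hard to approximate $\OPT_r$ within a factor $2^{(\log N)^{1-\alpha}}$.
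\end{maintheorem*}

\noindent So for every $r\geq 7$ and every constant approximation ratio greater than one, the best exponent of $\log N$ lies between $r-5$ and $r$. The reduction exploits the same structure as the algorithm. The types form a grid, and we hide all entries of $M$ except those between neighboring grid points.

\section{Approximating the Divergence}

\subsection{Types (A Normal Form)}

We write $M_j$ for column $j$ of $M$, and inequalities between vectors are entrywise. After deleting zero rows and columns we have $m,n\leq N$, and we assume $N\geq 2$. The matrices of nonnegative rank at most $r$ form a closed set, since we can scale the columns of $A$ to sum to one, and then $W$ is bounded whenever $AW$ is. Hence $\OPT=\OPT_r(M)$ is attained. In this section $O(\cdot)$ hides only absolute constants.

\begin{definition}
For $x,y\geq 0$ let
$$\phi(y,x)=y\ln\frac yx-y+x\qquad\mbox{and}\qquad h(x,y)=\frac{(x-y)^2}{x+y},$$
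where $\phi(0,x)=x$, $\phi(y,0)=\infty$ for $y>0$, and $h(0,0)=0$. For vectors or matrices, $H(X,Y)$ is the sum of $h$ over corresponding entries.
\end{definition}

The function $h$ is jointly convex, and it is at most $|x-y|$. It is equivalent to the squared Hellinger distance, which has been used as a proxy for the divergence in clustering \cite{CM}. We will use the first two parts of the next lemma without comment.

\begin{lemma}\label{lemma:scalar}
Let $x,y,z\geq 0$.
\begin{enumerate}
\item $(\sqrt x-\sqrt y)^2\leq\phi(y,x)$, $\;h(x,y)\leq 2\phi(y,x)$ and $h(x,z)\leq 4h(x,y)+4h(y,z)$.
\item $\phi(y,x+z)\leq\phi(y,x)+z$. If $z>0$ then $\phi(y,z)-\phi(y,x)\leq (x-z)(y-z)/z$.
\item If $z>0$ and $z\geq\kappa\min(x,y)$, where $0<\kappa\leq 1$, then
$$\frac{(x-z)(y-z)}{z}\leq\frac 3\kappa\big(h(x,z)+h(y,z)\big).$$
\item If $x>0$ and $0\leq\beta\leq\frac12$, then
$$\phi(y,(1-\beta)x+\beta z)\leq\phi(y,x)+O(\beta)\big(h(y,x)+h(y,z)\big).$$
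\end{enumerate}
\end{lemma}

\begin{proof}
The first inequality follows from $\ln(y/x)\geq 2(1-\sqrt{x/y})$. The next two hold because $h(x,y)$ is between $(\sqrt x-\sqrt y)^2$ and twice this value. Part 2 holds because $\phi(y,\cdot)$ is convex and its derivative at $z$ is $1-y/z\leq 1$.

For part 3, assume by symmetry that $x\leq y$. If $y\leq 2z$, the left side is at most $((x-z)^2+(y-z)^2)/(2z)\leq\frac32(h(x,z)+h(y,z))$. If $y>2z$, it is at most $x(y-z)/z\leq(y-z)/\kappa\leq 3h(y,z)/\kappa$.

For part 4, let $v=(x+z)/2$. Since $v\geq x/2$, parts 2 and 3 give $\phi(y,v)-\phi(y,x)\leq 6(h(x,v)+h(y,v))$. This is $O(h(y,x)+h(y,z))$, by part 1 and the convexity of $h$. Now apply the convexity of $\phi(y,\cdot)$ to $(1-\beta)x+\beta z=(1-2\beta)x+2\beta v$.
\end{proof}

Until Section~\ref{sec:gap} we allow an additive error $\tau$. Let $\eps\leq\frac14$ and $\tau\leq\frac12$ be powers of two, and set $\eta=\eps^2/r$. Let $\delta=2^{-\lambda}$ be the largest power of two with
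$$\delta\leq\frac{\eps\eta\tau}{3r^2N^3},$$
so that $\lambda=O(\log\frac{rN}{\eps\tau})$. Our grid is $\calG=\{\delta,2\delta,\ldots,N\}^r$. Any vector in $[0,N]^r$ can be \emph{rounded up} to $\calG$ by adding at most $\delta$ to each coordinate.

\begin{lemma}\label{lemma:normal}
There is a matrix $A^*$ with entries in $\{\delta,2\delta,\ldots,1\}$, and a matrix $W^*$ with entries in $[0,N]$ and no zero column, such that $D(M\|A^*W^*)\leq\OPT+\tau$.
\end{lemma}

\begin{proof}
Take an optimal pair $A,W^*$ in which every column of $A$ sums to one. Multiplying $AW^*$ by a scalar cannot improve it, so its entries sum to $N$, and hence so do those of $W^*$. No column of $W^*$ is zero, because the divergence is finite. Round the rows of $A$ up to $\calG$. This adds at most $\delta mN\leq\tau$ to the sum of the entries of the product, and so at most $\tau$ to the divergence.
\end{proof}

Fix such a pair. Let $a_i$ be row $i$ of $A^*$, let $X^*=A^*W^*$, and let
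$$c=D(M\|X^*)+\tau\leq\OPT+2\tau.$$
All entries of $X^*$ are positive, and $H(M,X^*)\leq 2c$.

\begin{definition}
Let $\nu_i$ be the largest entry of $a_i$. The \textbf{type} of row $i$ is the vector with coordinates $\lfloor\log_2(\nu_i/A^*_{il})\rfloor$, for $l=1,\ldots,r$.
\end{definition}

Each coordinate of a type is in $\{0,\ldots,\lambda\}$ and one of them is zero, so there are at most $r(\lambda+1)^{r-1}$ types.

\begin{lemma}\label{lemma:leverage}
Let $T$ be the set of rows of one type. There are integers $1\leq n_i\leq|T|$, with sum at most $2r|T|$, such that the probabilities $p_i=n_i/\sum_{k\in T}n_k$ satisfy
$$\frac{(a_i\cdot v)^2}{a_i\cdot u}\leq 4rp_i\sum_{k\in T}\frac{(a_k\cdot v)^2}{a_k\cdot u}$$
for every $i\in T$, every $v\in\R^r$ and every nonzero $u\geq 0$.
\end{lemma}

\begin{proof}
Consider the matrix with rows $a_i/\sqrt{\nu_i}$ for $i\in T$. Let $\sigma_i\in(0,1]$ be the diagonal entries of the orthogonal projection onto its column space. They sum to at most $r$, and $(a_i\cdot v)^2/\nu_i\leq\sigma_i\sum_{k\in T}(a_k\cdot v)^2/\nu_k$ by Cauchy--Schwarz. If $t$ is the common type, then each $a_i\cdot u/\nu_i$ lies between $\frac12\sum_l2^{-t_l}u_l$ and $\sum_l2^{-t_l}u_l$. So the inequality in the lemma holds with $2\sigma_i$ in place of $4rp_i$. Take $n_i=\lceil|T|\sigma_i\rceil$. These sum to at most $2r|T|$, and so $p_i\geq\sigma_i/(2r)$.
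\end{proof}

\subsection{Few Rows Summarize $A^*$}

\begin{definition}
A \textbf{summary} is a list of triples $(i,\omega,a)$, where $i\in[m]$, $\omega>0$ is a rational weight and $a\in\calG$. It defines the functions
$$\hat F_j(w)=\sum_{(i,\omega,a)}\omega\,\phi(M_{ij},a\cdot w)\qquad\mbox{and}\qquad\rho(w,w')=\sum_{(i,\omega,a)}\omega\,h(a\cdot w,a\cdot w').$$
For a function $f$ of the row index, we write $\hsum_if(i)=\sum_{(i,\omega,a)}\omega f(i)$.
\end{definition}

The entries of the summary are the only variables that our algorithm searches over. We cannot expect $\hat F_j$ to estimate the true cost of column $j$, because a few unseen entries may dominate that cost. Instead we estimate a derivative, at a point that has been moved slightly towards $W^*_j$. For $w\geq 0$, let
$$g_{ij}(w)=(a_i\cdot v)\Big(1-\frac{M_{ij}}{a_i\cdot u}\Big),\qquad\mbox{where } v=w-W^*_j \mbox{ and } u=(1-\eta)w+\eta W^*_j.$$
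This is the derivative of $u\mapsto\phi(M_{ij},a_i\cdot u)$ in the direction $v$. The aim of this subsection is to prove:

\begin{lemma}\label{lemma:summary}
There is a summary with at most $2^{O(r/\eps^3)}\lambda^{r-1}$ triples, each of the form $(i,\omega,a_i)$, whose weights have $O(\lambda+r/\eps^3)$ bits and sum to at most $2rN$, such that:
\begin{enumerate}
\item $\frac12H(A^*w,A^*w')\leq\rho(w,w')\leq 2H(A^*w,A^*w')$ for all $w,w'\geq 0$,
\item $\sum_j\hat F_j(W^*_j)\leq 4c$, and
\item for every nonnegative $r\times n$ matrix $W$,
$$\sum_j\sum_ig_{ij}(W_j)\leq\sum_j\hsum_ig_{ij}(W_j)+\eps\big(c+H(A^*W,X^*)\big).$$
\end{enumerate}
\end{lemma}

We call such a summary \textbf{good}. The proof uses a standard uniform convergence bound.

\begin{lemma}[\cite{War,VW}]\label{lemma:vc}
Let $i_1,\ldots,i_s$ be independent samples from a distribution $p$ on a finite set, and let $\Theta\subset\R^k$. Suppose that for each $i$, $f_\theta(i)$ is a ratio of two polynomials in $\theta$ of degree at most two, with a denominator that is positive on $\Theta$. Suppose also that $|f_\theta(i)|\leq\bar f(i)$ on $\Theta$. Then
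$$\E\sup_{\theta\in\Theta}\Big(\frac1s\sum_{t=1}^sf_\theta(i_t)-\sum_ip_if_\theta(i)\Big)^2\leq\frac{O(k)}{s}\sum_ip_i\bar f(i)^2.$$
\end{lemma}

\noindent Indeed, Warren's bound on sign patterns shows that the subgraphs of these functions have VC-dimension $O(k)$. The inequality then follows from Theorems 2.6.7 and 2.14.1 of \cite{VW}.

\begin{proof}[Proof of Lemma~\ref{lemma:summary}]
Set $\xi=\eps\eta/2$, define $K$ by $\ln K=1+10/(\eps\eta)$, and let $s=\lceil C_0r^3K/(\eta\xi^2)\rceil$ for a large constant $C_0$. Then $s=2^{O(r/\eps^3)}$.

We treat each type separately. Let $T$ be the rows of one type. In this proof all sums over $i$ are restricted to $T$. Write $\phi_{ij}=\phi(M_{ij},X^*_{ij})$ and $c_T=\sum_{i,j}\phi_{ij}$. Draw $s$ rows from the distribution $p$ of Lemma~\ref{lemma:leverage}, and give a sampled row $i$ the weight $1/(sp_i)$. These weights have the stated bit length and sum to at most $2r|T|$. We describe three events, each of which fails with probability at most $\frac14$.

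\medskip\noindent\emph{First event.} For $v\in\R^r$ and nonzero $u\geq 0$, let $q_i=(a_i\cdot v)^2/(a_i\cdot u)$ and $q=\sum_iq_i$. When $q>0$, the function $i\mapsto q_i/(p_iq)$ is at most $4r$. It has the form required by Lemma~\ref{lemma:vc}, with $\theta=(v,qu)$. So by Markov's inequality, with probability at least $\frac34$,
\begin{equation}\label{eq:e1}
\Big|\hsum_iq_i-q\Big|\leq\xi q\qquad\mbox{for all $v$ and $u$.}
\end{equation}

\noindent\emph{Second event.} Again by Markov's inequality, with probability at least $\frac34$,
\begin{equation}\label{eq:e2}
\sum_j\hsum_i\phi_{ij}\leq 4c_T.
\end{equation}

\noindent\emph{Third event.} Fix $j$, and write $x_i=X^*_{ij}$ and $y_i=M_{ij}$. For $w\geq 0$, take $v$ and $u$ as in the definition of $g_{ij}(w)$, and let $t_i=(a_i\cdot v)/(a_i\cdot u)$. Since $a_i\cdot u=x_i+(1-\eta)a_i\cdot v$, we have
\begin{equation}\label{eq:split}
g_{ij}(w)=(1-\eta)q_i+t_i(x_i-y_i).
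\end{equation}
Moreover $a_i\cdot u\geq\eta(a_i\cdot w+x_i)$, and therefore
\begin{equation}\label{eq:t}
|t_i|\leq\frac1\eta,\qquad q_i\leq\frac{h(a_i\cdot w,x_i)}\eta,\qquad t_i^2=\frac{q_i}{a_i\cdot u}\leq\frac{4rp_iq}{\eta x_i}.
\end{equation}
Call $i$ a \emph{spike} of column $j$ if $y_i>Kx_i$. For a spike we have $\phi_{ij}\geq y_i(\ln K-1)$, and so
\begin{equation}\label{eq:spike}
|t_i(x_i-y_i)|\leq\frac{y_i}\eta\leq\frac{\eps\,\phi_{ij}}{10}.
\end{equation}
For every other row, $(x_i-y_i)^2/x_i\leq(K+1)h(x_i,y_i)\leq 4K\phi_{ij}$.

If $q=0$ then every $t_i$ is zero. Otherwise let $\ell_i=t_i(x_i-y_i)/\sqrt q$ when $i$ is not a spike, and $\ell_i=0$ when it is. By (\ref{eq:t}), $\ell_i^2\leq 16rKp_i\phi_{ij}/\eta$. Let $E_j$ be the supremum over $w$ of $|\hsum_i\ell_i-\sum_i\ell_i|$. We apply Lemma~\ref{lemma:vc} to $i\mapsto\ell_i/p_i$ with $\theta=(v/\sqrt q,u)$, and get
$$\E\,E_j^2\leq\frac{O(r^2K)}{\eta s}\sum_i\phi_{ij}.$$
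So with probability at least $\frac34$,
\begin{equation}\label{eq:e3}
\sum_jE_j^2\leq\xi^2c_T.
\end{equation}

Fix a sample for which all three events hold. Given $W$, let $Q$ be the sum over $j$ of the value of $q$ at $w=W_j$. Let $H_T$ be the contribution of the rows in $T$ to $H(A^*W,X^*)$. By (\ref{eq:t}), $Q\leq H_T/\eta$. We bound the first term of (\ref{eq:split}) using (\ref{eq:e1}). For the second term we use (\ref{eq:e3}) and Cauchy--Schwarz away from the spikes, and (\ref{eq:spike}) and (\ref{eq:e2}) on the spikes. This gives
$$\sum_j\Big|\hsum_ig_{ij}(W_j)-\sum_ig_{ij}(W_j)\Big|\leq\xi Q+\xi\sqrt{c_TQ}+\frac{\eps\,c_T}2\leq\eps(c_T+H_T).$$
Now concatenate the samples for all types. Summing the last inequality gives part 3, and summing (\ref{eq:e2}) gives part 2. Part 1 follows from (\ref{eq:e1}) with $v=w-w'$ and $u=w+w'$.
\end{proof}

\subsection{A Decoder, Take 1}

We now have to turn a summary into a factorization. In this subsection and the next we assume that the summary is good. The obvious rule is to fit each column to the rows that we know:

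\begin{definition}
Let $\hat W_j$ be a point of $\calG$ that minimizes $\hat F_j$ over $\calG$, up to an additive $\delta$.
\end{definition}

\begin{lemma}\label{lemma:take1}
The quantities $\sum_j\rho(\hat W_j,W^*_j)$, $H(A^*\hat W,X^*)$ and $H(M,A^*\hat W)$ are all $O(c)$. Moreover, the matrix $X^\eta=(1-\eta)A^*\hat W+\eta X^*$ satisfies $D(M\|X^\eta)\leq(1+O(\eps))c$.
\end{lemma}

\begin{proof}
Rounding a vector up to $\calG$ increases $\hat F_j$ by at most $2rN\cdot r\delta$. Hence
\begin{equation}\label{eq:erm}
\hat F_j(\hat W_j)\leq\hat F_j(w)+\frac{\eps\eta\tau}N\qquad\mbox{for all }w\in[0,N]^r.
\end{equation}
Taking $w=W^*_j$ gives $\sum_j\hat F_j(\hat W_j)\leq 5c$. By Lemma~\ref{lemma:scalar}, $\rho(\hat W_j,W^*_j)\leq 8\hat F_j(\hat W_j)+8\hat F_j(W^*_j)$, so the first quantity is $O(c)$. The second is $O(c)$ by part 1 of Lemma~\ref{lemma:summary}. The third is then $O(c)$ because $H(M,X^*)\leq 2c$.

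Let $v=\hat W_j-W^*_j$ and $u=(1-\eta)\hat W_j+\eta W^*_j$. Then $\hat W_j=u+\eta v$. By the convexity of $\hat F_j$ and (\ref{eq:erm}),
$$\eta\hsum_ig_{ij}(\hat W_j)\leq\hat F_j(\hat W_j)-\hat F_j(u)\leq\frac{\eps\eta\tau}N.$$
So part 3 of Lemma~\ref{lemma:summary} gives $\sum_{i,j}g_{ij}(\hat W_j)\leq O(\eps)c$. We also have $W^*_j=u-(1-\eta)v$, and so by convexity
$$D(M\|X^\eta)-D(M\|X^*)\leq(1-\eta)\sum_{i,j}g_{ij}(\hat W_j)\leq O(\eps)c.\qedhere$$
\end{proof}

So $\hat W$ would be nearly optimal if we could mix a small amount of $W^*$ into it. The mixing matters. Suppose that a document has a few words that only one topic explains, and that none of them appear in the summary. Then $\hat W$ may give this topic weight $\delta$, and pay about $\ln\frac1\delta$ for each of these words.

\subsection{A Decoder, Take 2}

We construct a substitute for $W^*$. It does not have to be close to $W^*$. It only has to be large enough, and cheap as measured by $H$.

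\begin{definition}
A \textbf{budget} is a number $b=2^t\tau/N$, where $t\geq 0$ is an integer and $b\leq 4rN^3$. Given a column $j$ and a budget $b$, consider the set
$$\{w\in\calG\;:\;\rho(w,\hat W_j)\leq 8b\}.$$
For each $l\in[r]$ choose a point of this set whose $l^{th}$ coordinate is largest, and let $u_{j,b}$ be the average of these $r$ points.
\end{definition}

\begin{claim}\label{claim:dominate}
Let $\rho_j=\rho(W^*_j,\hat W_j)$. Then
$$H(A^*u_{j,b},A^*\hat W_j)\leq 16b\qquad\mbox{and}\qquad u_{j,b}\geq\frac{b}{r(b+\rho_j)}\,W^*_j.$$
\end{claim}

\begin{proof}
By convexity $\rho(u_{j,b},\hat W_j)\leq 8b$, which gives the first inequality. Let $\theta=b/(b+\rho_j)$ and $w=(1-\theta)\hat W_j+\theta W^*_j$. Again by convexity, $\rho(w,\hat W_j)\leq\theta\rho_j\leq b$. Round $w$ up to $w'\in\calG$. Then $\rho(w',w)\leq 2r^2N\delta\leq b$, and so $\rho(w',\hat W_j)\leq 8b$. It follows that $u_{j,b}\geq w'/r\geq\theta W^*_j/r$.
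\end{proof}

We would like to give column $j$ the budget $\rho_j$, but this number is unknown. Instead we fit a matrix $B$ to $\hat W$, and use the error of $B$ in column $j$ as the budget. An entry that $B$ explains will be covered by mixing $B$ into $A^*$. An entry that $B$ fails to explain pays for its own share of the budget. The one danger is that $B$ could react badly to the change in $\hat W$, and we rule this out by adding constraints.

Consider the following linear program. Its variables describe a probability distribution $\pi_i$ on $\calG$ for each row $i\in[m]$.
\begin{equation}\label{eq:lp}
\begin{aligned}
\mbox{minimize}\quad&\sum_{i,j}\E_{a\sim\pi_i}\,h(M_{ij},a\cdot\hat W_j)\\
\mbox{subject to}\quad&\sum_i\E_{a\sim\pi_i}\,h(a\cdot u_{j,b},a\cdot\hat W_j)\leq 16b\quad\mbox{for all $j$ and all budgets $b$.}
\end{aligned}
\end{equation}

The complete decoder uses only $M$ and the summary:

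\begin{enumerate}\itemsep 0pt
\item Compute $\hat W$ and the vectors $u_{j,b}$ by searching $\calG$.
\item Solve (\ref{eq:lp}), and let row $i$ of $B$ be the mean of $\pi_i$.
\item Let $b_j$ be the least budget that is at least $H(M_j,B\hat W_j)$, and let $U_j=u_{j,b_j}$.
\item Set $W=(1-\eps)\hat W+\eps U$.
\item Choose each row of $A$ from $\calG$ so as to minimize its contribution to $D(M\|AW)$, up to an additive $\delta$.
\end{enumerate}

The budget $b_j$ exists, because $H(M_j,B\hat W_j)\leq N+mrN^2\leq 2rN^3$.

\begin{claim}\label{claim:cheap}
The program (\ref{eq:lp}) is feasible. The quantities $\sum_jb_j$, $H(M,B\hat W)$, $H(M,A^*U)$ and $H(M,BU)$ are all $O(c)$.
\end{claim}

\begin{proof}
The point masses at the rows of $A^*$ are feasible by Claim~\ref{claim:dominate}, and have value $O(c)$ by Lemma~\ref{lemma:take1}. Since $h$ is jointly convex, passing to the means gives $H(M,B\hat W)=O(c)$, and $H(Bu_{j,b},B\hat W_j)\leq 16b$ for all $j$ and $b$. Next, $\sum_jb_j\leq 2H(M,B\hat W)+\tau=O(c)$. Finally, $H(A^*U,A^*\hat W)$ and $H(BU,B\hat W)$ are both at most $16\sum_jb_j$, and the last two bounds follow.
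\end{proof}

\begin{lemma}\label{lemma:take2}
The output of the decoder satisfies $D(M\|AW)\leq(1+O(\eps))c+\tau$.
\end{lemma}

\begin{proof}
Let $\tilde A=(1-\eps)A^*+\eps B$ and $Z=\tilde AW$. All entries of $Z$ are positive. Rounding the rows of $\tilde A$ up to $\calG$ shows that
$$D(M\|AW)\leq D(M\|Z)+rN^3\delta+N\delta\leq D(M\|Z)+\tau.$$
So it is enough to bound $D(M\|Z)$.

Let $\beta=1-(1-\eps)^2\leq 2\eps$. Then $Z=(1-\beta)A^*\hat W+\beta Y$, where $Y$ is a convex combination of $A^*U$, $B\hat W$ and $BU$. By Lemma~\ref{lemma:take1} and Claim~\ref{claim:cheap}, each of $H(M,Y)$, $H(M,Z)$, $H(M,X^\eta)$ and $H(X^*,Z)$ is $O(c)$. Let
$$Z'=(1-\eta)Z+\eta X^*=(1-\beta)X^\eta+\beta\big((1-\eta)Y+\eta X^*\big).$$
By part 4 of Lemma~\ref{lemma:scalar} and by Lemma~\ref{lemma:take1},
$$D(M\|Z')\leq D(M\|X^\eta)+O(\eps)c\leq(1+O(\eps))c.$$
By part 2 of Lemma~\ref{lemma:scalar},
\begin{equation}\label{eq:corr}
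D(M\|Z)-D(M\|Z')\leq\eta\sum_{i,j}\frac{(X^*_{ij}-Z_{ij})(M_{ij}-Z_{ij})}{Z_{ij}}.
\end{equation}
Since $\eta=\eps^2/r$, it remains to show that the sum in (\ref{eq:corr}) is at most $O(rc/\eps)$.

Call an entry \emph{covered} if $Z_{ij}\geq\frac\eps4\min(X^*_{ij},M_{ij})$. By part 3 of Lemma~\ref{lemma:scalar}, the covered entries contribute at most $\frac{12}\eps(H(X^*,Z)+H(M,Z))=O(c/\eps)$.

Now suppose that $(i,j)$ is not covered. Since $Z\geq\frac\eps2B\hat W$, we have $(B\hat W)_{ij}<M_{ij}/2$, and so $M_{ij}\leq 6h(M_{ij},(B\hat W)_{ij})$. Hence the uncovered entries of $M_j$ sum to at most $6b_j$. On the other hand $Z\geq\frac\eps2A^*U$, so Claim~\ref{claim:dominate} gives
$$\frac{X^*_{ij}}{Z_{ij}}\leq\frac{2r(b_j+\rho_j)}{\eps\,b_j}.$$
An uncovered entry has $Z_{ij}<\min(X^*_{ij},M_{ij})$, so it contributes at most $M_{ij}X^*_{ij}/Z_{ij}$. Together the uncovered entries contribute at most $\frac{12r}\eps\sum_j(b_j+\rho_j)=O(rc/\eps)$.
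\end{proof}

\begin{theorem}\label{thm:additive}
In time $\exp(2^{O(r/\eps^3)}\lambda^r)$, where $\lambda=O(\log\frac{rN}{\eps\tau})$, we can find nonnegative rational matrices $A$ and $W$ of inner dimension $r$ with
$$D(M\|AW)\leq(1+O(\eps))\OPT+O(\tau).$$
\end{theorem}

\begin{proof}
The summary of Lemma~\ref{lemma:summary} can be written with $2^{O(r/\eps^3)}\lambda^r$ bits. Run the decoder on every summary of at most this length, and discard those for which (\ref{eq:lp}) is infeasible. The program has rational coefficients, and logarithms are needed only to within the stated additive errors. So each run takes time polynomial in the length of the summary and in $|\calG|=2^{O(r\lambda)}$. Evaluate each output to within $\tau$ and keep the best. The bound follows from Lemma~\ref{lemma:take2}.
\end{proof}

\subsection{Removing the Additive Error}\label{sec:gap}

To get a multiplicative guarantee, we need $\tau$ to be smaller than $\OPT$. The usual root separation bounds are doubly exponential in the number of variables, so they are too weak if every entry of $A$ and $W$ is a variable. Following \cite{Moi}, we use only $r$ rows of one factor and $r$ columns of the other.

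\begin{lemma}\label{lemma:gap}
If $\OPT>0$ then $\OPT\geq N^{-2^{O(r^4)}}$.
\end{lemma}

We need two facts. The first is that any nonempty compact subset of $\R^r$ contains $r$ points (not necessarily distinct) that express every point of the set as a linear combination with coefficients in $[-1,1]$. To see this, choose from the set a basis of its span with maximum volume, and apply Cramer's Rule. Such points are called a \emph{barycentric spanner} \cite{AK}.

The second is the quantifier elimination theorem of Basu, Pollack and Roy \cite[Theorem 14.16]{BPR}. Consider a prenex formula over the reals with one free variable and three quantifier blocks of sizes $k_1$, $k_2$ and $k_3$. Suppose that its polynomials have degree at most two, and integer coefficients with at most $L$ bits. Then it is equivalent to a quantifier-free formula whose polynomials have integer coefficients with at most $L\cdot 2^{O(k_1k_2k_3)}$ bits. This bound does not depend on the number of polynomials.

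\begin{proof}[Proof of Lemma~\ref{lemma:gap}]
Let $t^*$ be the minimum of $\max_{i,j}|M_{ij}-X_{ij}|$ over all $X$ of nonnegative rank at most $r$. Then $0<t^*\leq N$. Fix row indices $i_1,\ldots,i_r$ and column indices $j_1,\ldots,j_r$. Given $t\geq 0$ and vectors $R_1,\ldots,R_r,C_1,\ldots,C_r\in\R^r$, define
\begin{align*}
P_j&=\{w\geq 0\;:\;|R_l\cdot w-M_{i_lj}|\leq t\mbox{ for all }l\},\\
Q_i&=\{a\geq 0\;:\;|a\cdot C_l-M_{ij_l}|\leq 3rt\mbox{ for all }l\}.
\end{align*}
Let $\Phi(t)$ state that $t\geq 0$ and that for some choice of these vectors,
\begin{enumerate}\itemsep 0pt
\item all of the sets $P_j$ and $Q_i$ are nonempty, and
\item $|a\cdot w-M_{ij}|\leq 9r^2t$ for all $i$ and $j$, all $a\in Q_i$ and all $w\in P_j$.
\end{enumerate}
Picking one point from each set shows that $\Phi(t)$ implies $t^*\leq 9r^2t$.

We claim that $\Phi(t^*)$ holds for some choice of the indices. Set $t=t^*$, and let $AW$ attain $t^*$. We may assume that $A$ has no zero column. Write $A^i$ for its rows, and let $R_l=A^{i_l}$ be a barycentric spanner for them. Then $W_j\in P_j$. For any $w\in P_j$ we have $|A^i\cdot(w-W_j)|\leq 2rt$, and so
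$$|A^i\cdot w-M_{ij}|\leq 3rt\qquad\mbox{for all }i.$$
In particular $\bigcup_jP_j$ is compact. Let $C_1,\ldots,C_r$ be a barycentric spanner for it, and choose $j_l$ so that $C_l\in P_{j_l}$. Then $A^i\in Q_i$. For any $a\in Q_i$ and $w\in P_j$ we have $|(a-A^i)\cdot w|\leq 6r^2t$, and so $|a\cdot w-M_{ij}|\leq 9r^2t$. This proves the claim.

For these indices, $t_0=\inf\{t:\Phi(t)\}$ satisfies $0<t_0\leq t^*$. We can write $\Phi$ with the quantifiers $\exists R,C\;\forall a,w,k\;\exists a',w'$, where $k$ is a single real variable. Here condition 1 becomes the conjunction of the implications $k=j\Rightarrow w'\in P_j$ and $k=i\Rightarrow a'\in Q_i$. The blocks have sizes $2r^2$, $2r+1$ and $2r$, and the coefficients have $O(\log(rN))$ bits. Since $t_0$ is a boundary point of the set defined by $\Phi$, it is a root of a nonzero integer polynomial whose coefficients have $2^{O(r^4)}\log N$ bits. Cauchy's bound gives $t^*\geq t_0\geq N^{-2^{O(r^4)}}$.

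Finally, any $X$ of nonnegative rank at most $r$ has an entry with $|M_{ij}-X_{ij}|\geq t^*$. This entry alone contributes at least $\frac12h(M_{ij},X_{ij})\geq(t^*)^2/(6N)$ to $D(M\|X)$.
\end{proof}

We can now assemble the algorithm. First use \cite{Moi} to decide whether $M$ has nonnegative rank at most $r$, which takes time $2^{poly(r)}N^{O(r^2)}$. If it does, then $\OPT=0$. If not, apply Theorem~\ref{thm:additive} with $\tau$ just below $\eps$ times the bound of Lemma~\ref{lemma:gap}. Then $\lambda=2^{O(r^4)}\log(N/\eps)$. After dividing $\eps$ by a constant, we have proved:

\begin{maintheorem*}
There is a deterministic algorithm that, given $M$, $r$ and $0<\eps<1$, runs in time $\exp(2^{poly(r/\eps)}(\log N)^r)$. It either reports correctly that $\OPT_r(M)=0$, or returns nonnegative rational matrices $A$ and $W$ of inner dimension $r$ with $D(M\|AW)\leq(1+\eps)\OPT_r(M)$.
\end{maintheorem*}

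\section{Hard Instances with Few Topics}

Changing an entry from $K$ to $K+1$ costs at most $1/K$ in divergence. So a few topics with very large entries can hide part of a matrix, and leave a completion problem for the remaining topics. We show that $d+1$ topics can hide everything except the edges of a $d$-dimensional grid, and we use three more topics to color the grid.

Reductions from coloring to low rank completion go back to Peeters \cite{Pee}. Our mask works with the orders of magnitude of the entries, and in that (tropical) setting Shitov \cite{Shi} proved that factorization is NP-hard at a fixed rank. Throughout this section, $r\geq 7$ is fixed and $d=r-4$.

\begin{definition}
An instance of \textbf{grid coloring} is a set $P\subset\{0,\ldots,L\}^d$, together with a label $=$ or $\neq$ on each pair of points of $P$ at distance one. It is a \textbf{YES} instance if $P$ can be colored with three colors so that every label is respected, and a \textbf{NO} instance otherwise.
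\end{definition}

The next lemma is a form of the cube wiring technique of de Berg et al.\ \cite{BBK}. We derive it from a theorem of Alon, Chung and Graham \cite{ACG}: if there is one token on each vertex of the mesh $[\ell]^k$, then any permutation of the tokens can be carried out in $O(k\ell)$ rounds, each of which swaps tokens along disjoint edges. We write $e_1,e_2,\ldots$ for the standard basis vectors.

\begin{lemma}\label{lemma:wiring}
Given a graph $G$ with $E$ edges, we can construct in polynomial time an instance of grid coloring with $L=\Theta_r(E^{1/(d-1)})$ that is a \textbf{YES} instance if and only if $G$ is $3$-colorable.
\end{lemma}

\begin{proof}
Let $\ell=\lceil(2E)^{1/(d-1)}\rceil$, and fix a Hamiltonian path in $[\ell]^{d-1}$. Create a token for each of the $2E$ half-edges of $G$. Place them at the start of the path so that the half-edges at each vertex are consecutive, and fill the rest of the mesh with dummy tokens. Route them to a placement in which the two halves of each edge are consecutive.

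We draw the trajectories as disjoint paths in $\mathbb{Z}^d$. A mesh vertex $u$ is drawn at $2u$, and each round uses four units of the last coordinate, which we measure from the start of the round. A token that does not move goes straight up. For a swap between $u$ and $v=u+e_a$, pick another mesh direction $e_b$; one exists since $d-1\geq 2$. The two tokens follow the straight segments
\begin{align*}
&(2u,0)\to(2u,2)\to(2v,2)\to(2v,4),\\
&(2v,0)\to(2v,1)\to(2v+e_b,1)\to(2v+e_b,3)\to(2u+e_b,3)\to(2u,3)\to(2u,4).
\end{align*}
These paths are disjoint. They stay above the cells $2u+\{0,1\}^{d-1}$ and $2v+\{0,1\}^{d-1}$, so they avoid all other paths as well.

Label every edge of every trajectory $=$. In the bottom layer, join consecutive tokens of the same vertex through their midpoint, by two edges labeled $=$. In the top layer, join the two halves of each edge through their midpoint, by one edge labeled $=$ and one labeled $\neq$. This labeled subgraph of the grid has a valid coloring exactly when $G$ is $3$-colorable.

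To make it an induced subgraph, double all coordinates and subdivide each edge. One half keeps the label of the edge, and the other half is labeled $=$.
\end{proof}

Now we build the matrix. Its rows and columns have the same index set, which consists of:
\begin{itemize}\itemsep 0pt
\item one \emph{site} located at each point of $P$,
\item three more sites, called the \emph{palette}, all located at a single grid point whose distance from $P$ is at least two (we increase $L$ by two if necessary),
\item a special index $\star$, and
\item $d+1$ \emph{anchors}, numbered $0,\ldots,d$.
\end{itemize}

Let $K$ be a large integer, and let $\Gamma=K^{2dL+3}$ and $J=K\Gamma$. Write $|p|$ for the sum of the coordinates of $p$. We define factors $\bar A$ and $\bar W$ with inner indices $0,\ldots,d$. For a site $i$ located at $p$, set
$$\bar A_{i0}=K^{-2|p|-3},\qquad\bar W_{0i}=K^{2|p|},\qquad\bar A_{il}=K^{2p_l-1},\qquad\bar W_{li}=K^{-2p_l}\qquad(1\leq l\leq d).$$
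These numbers lie between $1/\Gamma$ and $\Gamma$. The row of $\bar A$ and the column of $\bar W$ that belong to $\star$ are zero. Those that belong to anchor $l$ are $J$ in position $l$ and zero elsewhere.

\begin{definition}
Let $i$ and $j$ be indices that are not anchors. The pair $(i,j)$ is \textbf{visible} if one of them is $\star$, or if they are sites located at $p$ and $q$ with $q\in\{p,p+e_1,\ldots,p+e_d\}$. Otherwise it is \textbf{hidden}.
\end{definition}

\begin{claim}\label{claim:mask}
If $(i,j)$ is visible, then $\bar A_{il}\bar W_{lj}\leq 1/K$ for every $l$. If $(i,j)$ is hidden, then $(\bar A\bar W)_{ij}\geq K$.
\end{claim}

\begin{proof}
This is clear for pairs that contain $\star$. For sites at $p$ and $q$, the products are $K^{2t-1}$, where $t$ ranges over the integers $|q|-|p|-1$ and $p_1-q_1,\ldots,p_d-q_d$. These are all nonpositive exactly when $q\geq p$ and $|q|\leq|p|+1$, that is, when the pair is visible.
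\end{proof}

Let $M=\bar A\bar W+C$, where $C$ is zero except for the following visible entries:
\begin{itemize}\itemsep 0pt
\item $C_{ii}=C_{i\star}=C_{\star i}=1$ for every site $i$, and $C_{\star\star}=3$,
\item $C_{pq}=1$ whenever $p$ and $q=p+e_l$ are in $P$ and their label is $=$.
\end{itemize}
The matrix $M$ is rational, and we will scale it to an integer matrix at the end.

\begin{lemma}\label{lemma:yes}
For a \textbf{YES} instance, $\OPT_r(M)\leq(|P|+3)^2/K$.
\end{lemma}

\begin{proof}
Extend a valid coloring by giving the palette three different colors. Assign to each site the basis vector of its color in $\R^3$, to $\star$ the vector $(1,1,1)$, and to each anchor the zero vector. Let $C'$ be the Gram matrix of these vectors. Then $\bar A\bar W+C'$ has nonnegative rank at most $d+4=r$. It agrees with $M$ except on hidden pairs, where it is larger by zero or one. By part 2 of Lemma~\ref{lemma:scalar} and Claim~\ref{claim:mask}, each hidden pair costs at most $\phi(M_{ij},M_{ij}+1)\leq 1/K$.
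\end{proof}

\begin{lemma}\label{lemma:no}
There is an absolute constant $\gamma>0$ such that, if $K\geq r^2/\gamma$, then every \textbf{NO} instance has $\OPT_r(M)>\gamma$.
\end{lemma}

\begin{proof}
Let $\gamma$ be small, and suppose that $X$ is a sum of $r$ nonnegative matrices of rank at most one with $D(M\|X)\leq\gamma$. We will find a valid coloring. By Lemma~\ref{lemma:scalar}, $|\sqrt{X_{ij}}-\sqrt{M_{ij}}|\leq\sqrt\gamma$ for every entry. In particular $X_{ij}\leq 2M_{ij}+2$.

First we show that the anchors use up $d+1$ of the terms. On the anchors, $M$ is $J^2$ times the identity. So for each anchor $l$, some term $R$ has $R_{ll}\geq J^2/(2r)>1$. Two anchors $l\neq l'$ cannot share a term, because $R_{ll}R_{l'l'}=R_{ll'}R_{l'l}\leq 1$. On a visible pair $(i,j)$, the term of anchor $l$ satisfies
$$R_{ij}=\frac{R_{il}R_{lj}}{R_{ll}}\leq 8r\Big(\bar A_{il}+\frac1J\Big)\Big(\bar W_{lj}+\frac1J\Big)\leq\frac{32r}K.$$

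Three terms remain. On a visible pair we have $|M_{ij}-C_{ij}|\leq r/K$ and $M_{ij}\leq 4$. So these terms give nonnegative vectors $a_i,w_j\in\R^3$ such that
$$|a_i\cdot w_j-C_{ij}|\leq\zeta\qquad\mbox{for every visible pair,}$$
where $\zeta=O(\sqrt\gamma+r^2/K)=O(\sqrt\gamma)$.

Next we use the palette, whose sites we number $1,2,3$. On the palette, $C$ is the identity. For each palette site $s$, some coordinate $t$ has $a_s(t)w_s(t)\geq\frac14$. For $s\neq s'$ and any $t$,
$$\big(a_s(t)w_s(t)\big)\big(a_{s'}(t)w_{s'}(t)\big)=\big(a_s(t)w_{s'}(t)\big)\big(a_{s'}(t)w_s(t)\big)\leq\zeta^2.$$
So the three sites use different coordinates, and we may assume that site $s$ uses coordinate $s$. The same inequality gives $a_s(t)w_s(t)\leq 4\zeta^2$ for $t\neq s$, and hence $a_s(s)w_s(s)=1\pm O(\zeta)$. Rescale the two factors of each term so that $a_s(s)=1$. For $t\neq s$ we have $a_s(t)w_t(t)\leq\zeta$ and $a_t(t)w_s(t)\leq\zeta$. So both $a_s$ and $w_s$ are within $O(\zeta)$ of $e_s$.

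The conditions $a_s\cdot w_\star=1\pm\zeta$ show first that every coordinate of $w_\star$ is at most two, and then that every coordinate is $1\pm O(\zeta)$. The same holds for $a_\star$. So for each $p\in P$, the coordinates of $a_p$ sum to $1\pm O(\zeta)$, and so do those of $w_p$. Since $a_p\cdot w_p\geq 1-\zeta$, each of these two vectors has a coordinate that is at least $1-O(\zeta)$, and it must be the same coordinate. Let this coordinate be the color of $p$.

Finally, let $p$ and $q=p+e_l$ be in $P$. Then $a_p\cdot w_q$ is $1\pm O(\zeta)$ if their colors agree, and $O(\zeta)$ otherwise. It is also within $\zeta$ of $C_{pq}$. So if $\gamma$ is small enough, the coloring respects every label.
\end{proof}

The matrix $\Gamma^2M$ has integer entries, and their sum $N$ satisfies $\log N=O_r(L\log K)$. Scaling $M$ scales $\OPT_r$ by the same factor. So by Lemmas~\ref{lemma:wiring}, \ref{lemma:yes} and~\ref{lemma:no}, approximating $\OPT_r$ within a factor $g$ decides whether $G$ is $3$-colorable, provided that
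$$K\geq\frac{r^2+g(|P|+3)^2}\gamma.$$
Recall that $|P|\leq(L+1)^d$ and that $L=\Theta_r(E^{1/(r-5)})$. We make two choices of $K$.

If $g$ is a constant, take $K$ to be polynomial in $E$. Then $\log N=O(E^{1/(r-5)}\log E)$, and a running time of $\exp(O((\log N)^{r-5-\alpha}))$ is $2^{o(E)}$. Under ETH, $3$-colorability cannot be decided in this time \cite{IPZ}.

If $g=2^{(\log N)^{1-\alpha}}$, take $K=2^{L^k}$ for an integer $k\geq 1/\alpha$. Then $\log g=O(L^{(k+1)(1-\alpha)})=o(L^k)$, so the condition on $K$ holds once $E$ is large. The matrix can be written in binary in polynomial time. This proves:

\begin{maintheorem*}
Fix $r\geq 7$ and $0<\alpha<1$. Under ETH, no algorithm with running time $\exp(O((\log N)^{r-5-\alpha}))$ approximates $\OPT_r$ within any constant factor. If the entries of $M$ are written in binary, it is NP-hard to approximate $\OPT_r$ within a factor $2^{(\log N)^{1-\alpha}}$.
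\end{maintheorem*}

\noindent We have not determined where between $r-5$ and $r$ the best exponent lies. We also do not know whether there is a polynomial time approximation scheme for $2\leq r\leq 6$.

\newpage

\end{document}
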